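# Infinite sequences of flips and a Hensley property for Gorenstein singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a hypothetical infinite sequence of klt flips in arbitrary dimension. It must contain one fixed divisor along whose centres the minimal log discrepancies tend to a limit τ from below. Moreover, boundedly many valuations with these centres have log discrepancy less than β, for each β < τ+1. Hence any infinite sequence of flips has only finitely many Gorenstein members, and only finitely many with quotient singularities. The termination of terminal flips is reduced to a boundedness statement on Gorenstein terminal singularities, whose toric case is Hensley's theorem on lattice polytopes. We do not prove that statement in general.

### Contents

- §0. Introduction.
- §1. Valuations of small log discrepancy.
- §2. Semicontinuity with a prescribed denominator.
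- §3. Raising the bound by one.
- §4. The restless divisor.
- §5. The total space of $K_X$.
- §6. On the Hensley property.

The ground field is $\mathbb C$.

## §0. Introduction

Kachi [Kac] constructed flips from 4-folds with isolated complete intersection singularities, as a step toward the Flip Conjecture. The existence half of that conjecture is now a theorem [BCHM]. The other half remains open.

**0.1. Flip Conjecture (Termination).** *Every sequence of flips of projective klt pairs is finite.*

For terminal varieties this was proved by Shokurov [Sh1] in dimension 3, and by Kawamata–Matsuda–Matsuki [KMM] in dimension 4. Recent preprints treat log canonical 4-folds [OAI], sequences starting from a Gorenstein terminal variety of dimension at most 6 [Ji], and klt pairs with big boundary [Ha].

In general, Shokurov [Sh2] deduced 0.1 from two conjectures on minimal log discrepancies (mld's): lower semicontinuity and the ascending chain condition (ACC). A proof of the first has been given by Landi [La], and another announced by J. Liu (see [GNS]). The ACC is open. Han–Liu [HL] reduced 0.1 to the termination of terminal flips together with the ACC for exceptionally non-canonical pairs, which have very few divisors of log discrepancy at most 1.

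We shall show that a similar scarcity of divisors is forced at whatever log discrepancy the trouble occurs. This includes the terminal case.

**0.2. Notation–Assumption.** Let
$$(X_0,B_0)\dashrightarrow (X_1,B_1)\dashrightarrow\cdots$$
be an infinite sequence of flips of projective klt pairs of dimension $n$, with rational boundaries. *Step $i$* is the diagram $X_i\to Z_i\leftarrow X_{i+1}$.

A *valuation* means $v=m\operatorname{ord}_E$, where $E$ is a prime divisor over $X_0$ and $m$ is a positive integer. We write $A_i(v)$ for $m$ times the log discrepancy of $E$ with respect to $(X_i,B_i)$. We say that $v$ is *moved at step $i$* if $A_{i+1}(v)\ne A_i(v)$. The number $A_i(v)$ is then the *level* of the move.

**0.3. Main Theorem.** *In the situation of 0.2, there are a real number $\tau\in(0,n]$ and a prime divisor $E$ over $X_0$ with the following properties. Let $\eta_i$ be the generic point of the centre of $E$ on $X_i$.*

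*(1) Both $A_i(E)$ and $\operatorname{mld}_{\eta_i}(X_i,B_i)$ are less than $\tau$ for all $i$, and both converge to $\tau$.*

*(2) For every $\beta<\tau+1$ there are an integer $i(\beta)$ and a finite set $\mathcal S_\beta$ containing every valuation that is moved at a level less than $\beta$ at some step $i\ge i(\beta)$.*

*(3) For $i\ge i(\beta)$, every valuation with centre $\eta_i$ and $A_i<\beta$ belongs to $\mathcal S_\beta$.*

The bound $\tau+1$ cannot be improved. Blowing up general prime divisors inside $E$ gives infinitely many valuations with centre $\eta_i$ and log discrepancy $A_i(E)+1$.

**0.4. Corollary.** *Let $\mathcal C$ be a class of $n$-dimensional pairs whose mld's at closed points satisfy the ACC. Then only finitely many $(X_i,B_i)$ in 0.2 belong to $\mathcal C$. In particular:*

*(1) the Cartier index of $K_{X_i}+B_i$ tends to infinity;*

*(2) if $B_0=0$, only finitely many $X_i$ have only complete intersection singularities, and only finitely many have only quotient singularities.*

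Thus it suffices to control infinitely many members of a sequence, with no information on the others.

Hensley [He] proved that a lattice polytope with at least one and at most $N$ interior lattice points has volume bounded in terms of $N$ and its dimension. This suggests the following.

**0.5. Definition.** A prime divisor over $Y$ is *minimal at* a point $\eta\in Y$, not necessarily closed, if it has centre $\eta$ and computes $\operatorname{mld}_\eta(Y)$.

A class of Gorenstein canonical singularities $(Y,\eta)$ has the *Hensley property* if for every $N$ there is a positive integer $r$ with the following property. Whenever $(Y,\eta)$ in the class has at most $N$ minimal divisors, we have
$$r\cdot\operatorname{ord}_G(D)\in\mathbb Z$$
for every minimal divisor $G$ and every $\mathbb Q$-Cartier Weil divisor $D$.

**0.6. Theorem.** *If the points of Gorenstein terminal $(n+1)$-folds have the Hensley property, then every sequence of flips of projective terminal $n$-folds is finite. If the points of Gorenstein canonical $(n+1)$-folds have it, then every sequence of $K$-flips of projective klt $n$-folds is finite.*

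This hypothesis involves no boundary, and every log discrepancy occurring in it is an integer. It follows from the ACC (Proposition 6.2), but it concerns only singularities with few minimal divisors.

**0.7. Remark.** This paper falls short of 0.1: Theorem 0.6 is conditional. The Main Theorem and Corollary 0.4 assume no conjecture, but they rest on the preprint [La], quoted as Theorem 2.1.

The paper is organized as follows. In §1 we collect finiteness statements on a single pair. In §2 we derive a semicontinuity theorem for valuations whose log discrepancy has a prescribed denominator. The key step is §3. There we use Shokurov's method of counting cycles [Sh2], but apply it only to these valuations. This makes the count blind to a log discrepancy that increases forever with growing denominators, and so the ACC is not needed. We prove 0.3 and 0.4 in §4, and 0.6 in §5. In §6 we discuss the Hensley property.

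## §1. Valuations of small log discrepancy

**Lemma 1.1.** *Let $(X,B)$ be a klt pair with log discrepancy function $A$. Let $Z\subsetneq X$ be closed and let $\beta\in\mathbb R$.*

*(1) The function $A$ takes only finitely many values less than $\beta$.*

*(2) Suppose that every valuation with centre in $Z$ has $A\ge\beta-1$. Then only finitely many valuations with centre in $Z$ have $A<\beta$.*

*(3) Suppose that $Z$ is irreducible with generic point $\eta$. Then every divisor computing $\operatorname{mld}_\eta(X,B)$ appears on any log resolution on which the inverse image of $Z$ is part of the simple normal crossing divisor.*

*Proof.* Let $\pi:V\to X$ be a log resolution. Let $\sum E_j$ be a simple normal crossing divisor containing the exceptional locus and the strict transform of $B$, such that $\pi^{-1}(Z)$ is a union of components. Put $a_j=A(E_j)>0$. Then
$$A(v)=\sum_j a_j\,v(E_j)+e(v),\tag{1.1.1}$$
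where $e(v)$ is the log discrepancy of $v$ for $(V,\sum E_j)$. The number $e(v)$ is a non-negative integer. It vanishes exactly when $v$ is monomial along a stratum of $\sum E_j$. Since $v(E_j)\in\mathbb Z_{\ge0}$, (1) follows.

Let $v$ have centre in $Z$. Then $v(E_j)>0$ for some $E_j\subset\pi^{-1}(Z)$. Let $u$ be the monomial valuation with weights $v(E_j)$ along the smallest stratum containing the centre of $v$. Then $u$ also has centre in $Z$, and $A(v)=A(u)+e(v)$.

Under the assumption of (2), $A(v)<\beta$ forces $e(v)=0$. There are only finitely many monomial valuations with $A<\beta$, which proves (2).

In (3), the component $E_j$ just chosen has centre $\eta$ whenever $v$ does. By (1.1.1), $A(v)\ge a_j$, with equality only for $v=\operatorname{ord}_{E_j}$. ∎

**1.2.** Return to 0.2. Let $S_i\subset Z_i$ be the closed set over which one of the two morphisms of step $i$ is not an isomorphism. Let $F_i\subset X_i$ and $F_i^+\subset X_{i+1}$ be its inverse images.

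The pairs $(X_i,B_i)$ and $(X_{i+1},B_{i+1})$ are isomorphic outside $F_i$ and $F_i^+$. By [KM, Lemma 3.38], $A_{i+1}(v)\ge A_i(v)$ for every $v$, and the following are equivalent:

- $v$ is moved at step $i$;
- the centre of $v$ on $X_i$ lies in $F_i$;
- the centre of $v$ on $X_{i+1}$ lies in $F_i^+$.

## §2. Semicontinuity with a prescribed denominator

We use the following two results.

**Theorem 2.1** (Landi [La, Theorem 1.1 and Corollary 1.4]). *For a klt pair $(X,B)$, the function $x\mapsto\operatorname{mld}_x(X,B)$ on closed points is lower semicontinuous and is at most $\dim X$.*

**Theorem 2.2** (Ambro [Am, Proposition 2.1]). *Let $V\subsetneq X$ be an irreducible closed subset with generic point $\eta$. For a general closed point $x\in V$,*
$$\operatorname{mld}_x(X,B)=\operatorname{mld}_\eta(X,B)+\dim V.$$

**Definition 2.3.** Let $(X,B)$ be klt, and let $N$ be a positive integer such that $NB$ is integral. For a point $\eta\in X$ other than the generic point, put
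$$m_N(\eta)=\min\{A(v)\mid v\text{ has centre }\eta,\ NA(v)\in\mathbb Z\}.$$

**Lemma 2.4.** *The function $m_N$ is lower semicontinuous on closed points. With $V$ and $\eta$ as in 2.2, a general closed point $x\in V$ satisfies $m_N(x)=m_N(\eta)+\dim V$.*

*Proof.* The question is local. The divisor $D=N(K_X+B)$ is integral and $\mathbb Q$-Cartier, so we may assume that $rD=\operatorname{div}\varphi$ for some $r>0$.

Let $\pi:X'\to X$ be the normalization of $X$ in $\mathbb C(X)(\varphi^{1/r})$. It is a finite Galois cover, étale in codimension one. Hence $(X',\pi^*B)$ is klt.

Let $E$ be a prime divisor over $X$, and let $E'$ be a prime divisor over $X'$ lying above $E$. By Kummer theory, the ramification index $e$ of $E'$ is the order in $\mathbb Q/\mathbb Z$ of
$$\tfrac1r\operatorname{ord}_E\varphi=\operatorname{ord}_E D\equiv -NA(E)\pmod{\mathbb Z}.$$
So $e$ is the least positive integer with $NeA(E)\in\mathbb Z$. The log discrepancy of $E'$ is $eA(E)$, by the proof of [KM, Proposition 5.20].

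The Galois group acts transitively on the fibres of $\pi$. Therefore
$$m_N(\eta)=\operatorname{mld}_{\eta'}(X',\pi^*B)$$
for every $\eta'$ above $\eta$. Since $\pi$ is finite and surjective, both assertions follow from 2.1 and 2.2 applied to $X'$. ∎

## §3. Raising the bound by one

**Proposition 3.1.** *In the situation of 0.2, let $\beta\in\mathbb R$. Assume that no valuation is moved at a level less than $\beta-1$ at any step $i\ge i_0$. Then only finitely many valuations are moved at a level less than $\beta$ at the steps $i\ge i_0$.*

*Proof.* Discard the steps before $i_0$, so that $i_0=0$. Applying Lemma 1.1 (2) to $F_i$ gives:

(3.1.1) Each single step moves only finitely many valuations at a level less than $\beta$.

Let $\Lambda$ be the set of values of $A_0$ less than $\beta$. It is a finite set of rational numbers, by Lemma 1.1 (1). Suppose that a valuation is moved at a level less than $\beta$. Then its first move takes place at a level in $\Lambda$, and this level is at most that of any later move.

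By (3.1.1), it is therefore enough to prove:

(3.1.2) For each $\lambda\in\Lambda$, only finitely many steps move a valuation at the level $\lambda$.

Assume the contrary, and take the smallest $\lambda\in\Lambda$ for which (3.1.2) fails. Choose a positive integer $N$ such that $N\lambda\in\mathbb Z$ and $NB_0$ is integral.

**Step 1.** *For $i\gg0$, no valuation $v$ with centre in $F_i^+$ satisfies both $A_{i+1}(v)\le\lambda$ and $NA_{i+1}(v)\in\mathbb Z$.*

Let $\mathcal S$ be the set of valuations that are moved at some level less than $\lambda$. The first move of each of them occurs at a level in $\Lambda$ less than $\lambda$. By the minimality of $\lambda$ and (3.1.1), $\mathcal S$ is finite.

A valuation $v$ violating Step 1 at step $i$ has $A_i(v)<A_{i+1}(v)\le\lambda$, so it belongs to $\mathcal S$. The log discrepancy of a fixed valuation increases strictly at each of its moves. Hence it can arrive in the finite set $\frac1N\mathbb Z\cap(0,\lambda]$ only finitely many times. This proves Step 1.

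**Step 2.** There is an integer $d\ge0$ such that, for infinitely many $i$, step $i$ moves at the level $\lambda$ a valuation whose centre $C_i\subset F_i$ has dimension $d$. Fix such a $d$.

For every $i$, let $W_i\subset X_i$ be the set of closed points $x$ with $m_N(x)\le\lambda+d$. By Lemma 2.4 it is closed. We claim:

(3.1.3) $C_i\subset W_i$ whenever $C_i$ is defined.

(3.1.4) For $i\gg0$, the set $W_{i+1}\cap F_i^+$ contains no subvariety of dimension $\ge d$.

At the generic point of $C_i$ we have $m_N\le\lambda$. So Lemma 2.4 puts a general closed point of $C_i$ in $W_i$. Since $W_i$ is closed, (3.1.3) follows.

Suppose next that $V\subset W_{i+1}\cap F_i^+$ is irreducible of dimension $\ge d$, with generic point $\eta$. Lemma 2.4 gives
$$m_N(\eta)\le\lambda+d-\dim V\le\lambda.$$
This contradicts Step 1 for $i\gg0$, which proves (3.1.4).

**Step 3.** Let $\rho_i$ be the dimension of the subspace of $H_{2d}(W_i,\mathbb Q)$ spanned by the classes of $d$-dimensional subvarieties. The function $m_N$ depends only on the germ of the pair, so we may identify
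$$U_i:=W_i\setminus F_i\simeq W_{i+1}\setminus F_i^+.$$
Let $P_i$ be the subspace of the Borel–Moore homology $H^{BM}_{2d}(U_i,\mathbb Q)$ spanned by the classes of $d$-dimensional subvarieties. The spaces defining $\rho_i$ and $\rho_{i+1}$ both map onto $P_i$ by restriction.

For $i\gg0$, (3.1.4) gives $H_{2d}(W_{i+1}\cap F_i^+,\mathbb Q)=0$. So restriction from $W_{i+1}$ is injective, and
$$\rho_{i+1}=\dim P_i\le\rho_i.$$

If $C_i$ is defined, its class restricts to zero on $U_i$. This class is non-zero in $H_{2d}(W_i,\mathbb Q)$, because $C_i$ has positive degree on the projective variety $X_i$. Hence $\rho_{i+1}<\rho_i$ in that case.

So the non-negative integers $\rho_i$ are eventually non-increasing and drop infinitely often. This is a contradiction, and (3.1.2) is proved. ∎

## §4. The restless divisor

**4.1. Proof of the Main Theorem.** Let $a_i$ be the least level of a move at step $i$. It exists by Lemma 1.1 (1). It is at least the minimum of $A_0$, which is positive. It is at most $n$, by Theorem 2.1 applied to a closed point of $F_i$. Put
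$$\tau=\liminf_{i\to\infty}a_i\in(0,n].$$

If $\beta<\tau+1$, then $a_i\ge\beta-1$ for all large $i$. So Proposition 3.1 gives (2).

Fix $\beta\in(\tau,\tau+1)$, and choose steps $i_1<i_2<\cdots$ with $a_{i_k}\to\tau$. For large $k$, the level $a_{i_k}$ is attained by a member of the finite set $\mathcal S_\beta$. After passing to a subsequence, it is attained by the same valuation for all $k$. By minimality this valuation has the form $\operatorname{ord}_E$.

The sequence $A_i(E)$ is non-decreasing, and it increases strictly at each step $i_k$. Therefore $A_i(E)<\tau$ for all $i$, and $A_i(E)\to\tau$.

Given $i$, let $j\ge i$ be the first step that moves $E$. By 1.2, the pairs $(X_i,B_i)$ and $(X_j,B_j)$ are isomorphic near $\eta_i$ and $\eta_j$, and $\eta_j\in F_j$. So every valuation $v$ with centre $\eta_i$ is moved at step $j$, at the level $A_i(v)$.

This proves (3). It also gives
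$$a_j\le\operatorname{mld}_{\eta_i}(X_i,B_i)\le A_i(E)<\tau.$$
Since $j\ge i$ and $\liminf a_j=\tau$, assertion (1) follows. ∎

**4.2. Proof of Corollary 0.4.** Suppose that infinitely many $(X_i,B_i)$ belong to $\mathcal C$. By 0.3 (1), we can select a subsequence of them on which $\operatorname{mld}_{\eta_i}$ is strictly increasing and $\dim\overline{\{\eta_i\}}$ is constant. By Theorem 2.2, general closed points of these centres have strictly increasing mld's. This contradicts the ACC for $\mathcal C$.

The mld's of pairs of bounded Cartier index lie in a discrete subset of $(0,n]$, which gives (1). Complete intersections are Gorenstein, and the ACC for quotient singularities is due to Nakamura–Shibata [NS]. This gives (2). ∎

## §5. The total space of $K_X$

**5.0. Notation.** Let $X$ be a klt variety and $D$ a $\mathbb Q$-Cartier Weil divisor on it. Put
$$p:T=T(D):=\operatorname{Spec}_X\bigoplus_{l\ge0}\mathcal O_X(-lD)\,z^l\longrightarrow X.$$
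This is a normal variety with a $\mathbb C^*$-action and function field $\mathbb C(X)(z)$. Let $S\simeq X$ be the zero section.

Locally on $X$, the variety $T$ is a finite quotient of $X'\times\mathbb A^1$, where $X'$ is an index one cover of $D$. So the fibres of $p$ are curves, and identities of divisors on $T$ can be checked over the smooth locus of $X$. For a non-zero rational top form $\omega$ on $X$ we obtain
$$\operatorname{div}z=S-p^*D,\qquad \operatorname{div}\Big(\frac{dz}{z}\wedge\omega\Big)=p^*\operatorname{div}\omega-S.\tag{5.0.1}$$
In particular $S$ and $K_T$ are $\mathbb Q$-Cartier, and $K_T+S=p^*K_X$.

For a real number $s$, let $\langle s\rangle\in(0,1]$ denote its representative modulo $\mathbb Z$.

**Lemma 5.1.** *(1) The variety $T$ is klt. It is terminal if $X$ is.*

*(2) Let $\eta\in X$ be a non-generic point, regarded as a point of $S$. Then*
$$\operatorname{mld}_\eta(T)=\min\{A_X(w)+\langle w(D)\rangle\mid w\text{ has centre }\eta\text{ on }X\}.$$
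*The divisors computing $\operatorname{mld}_\eta(T)$ correspond bijectively to the valuations $w$ attaining this minimum. The divisor $G$ corresponding to $w$ has $\operatorname{ord}_GS=\langle w(D)\rangle$.*

*Proof.* The $\mathbb C^*$-invariant valuations of $\mathbb C(X)(z)$ that are integral multiples of divisorial ones have the form
$$w_\ell\Big(\sum f_lz^l\Big)=\min_l\,(w(f_l)+l\ell).$$
Here $\ell\in\mathbb Z$, and $w$ is either a valuation of $\mathbb C(X)$ in our sense or the trivial one. We set $A_X(w)=0$ in the trivial case.

Assume that $w$ has a centre on $X$, and put $s=\ell+w(D)$. By (5.0.1), $s=w_\ell(S)$.

A section $f$ of $\mathcal O_X(-lD)$ satisfies $w_\ell(fz^l)\ge ls$. So $w_\ell$ has a centre on $T$ exactly when $s\ge0$. This centre lies in $S$ exactly when $s>0$, and it is then the centre of $w$.

Let $V$ be a smooth model of $X$ on which the divisor of $w$ appears. Then $w_\ell$ is monomial on $V\times\mathbb P^1$. Computing the order of $\frac{dz}{z}\wedge\omega$ along it gives $A_{T,S}(w_\ell)=A_X(w)$, that is,
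$$A_T(w_\ell)=A_X(w)+s.\tag{5.1.1}$$

Take a $\mathbb C^*$-equivariant log resolution of $T$. Its exceptional divisors are invariant, so (5.1.1) shows that $T$ is klt.

Suppose that $X$ is terminal and that an invariant prime divisor has log discrepancy at most 1. By (5.1.1) it is either $S$ or the inverse image of a prime divisor of $X$. So it is not exceptional, and $T$ is terminal. This proves (1).

For (2), choose the equivariant resolution so that the inverse image of $\overline{\{\eta\}}$ is part of the simple normal crossing divisor. By Lemma 1.1 (3), every divisor computing $\operatorname{mld}_\eta(T)$ is invariant.

For a given $w$, the least positive value of $s$ is $\langle w(D)\rangle$. A valuation of least log discrepancy with centre $\eta$ is not a proper multiple of another one. So (2) follows from (5.1.1). ∎

**5.2. Proof of Theorem 0.6.** Suppose that there is an infinite sequence as in 0.2 with $B_0=0$. Take $\tau$, $E$ and $\eta_i$ from the Main Theorem. Put $k=\lceil\tau\rceil$, and choose $\beta$ with $k<\beta<\tau+1$.

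Fix a rational top form $\omega$, and let $K_{X_i}=\operatorname{div}\omega$ on each $X_i$. Put
$$Y_i=T(K_{X_i}),$$
with zero section $S_i$. By (5.0.1), the form $dz\wedge\omega$ has neither zeros nor poles on $Y_i$. By Lemma 5.1 (1), $Y_i$ is therefore a Gorenstein canonical $(n+1)$-fold. It is terminal if $X_0$ is, since every $X_i$ is then terminal.

For every valuation $w$, the number $A_i(w)+w(K_{X_i})$ is an integer. Hence
$$A_i(w)+\langle w(K_{X_i})\rangle=\lfloor A_i(w)\rfloor+1.$$

For $i\gg0$, 0.3 (1) gives
$$k-1<\operatorname{mld}_{\eta_i}(X_i)\le A_i(E)<k.$$
By Lemma 5.1 (2), $\operatorname{mld}_{\eta_i}(Y_i)=k$. The minimal divisors of $(Y_i,\eta_i)$ correspond to the valuations with centre $\eta_i$ and $A_i<k$. By 0.3 (3), there are at most $\#\mathcal S_\beta$ of them.

One of them, say $G_i$, corresponds to $E$, and
$$\operatorname{ord}_{G_i}S_i=k-A_i(E)\in(0,1).$$
These numbers take infinitely many values, so their denominators are unbounded. This contradicts the Hensley property. ∎

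## §6. On the Hensley property

**6.1. Examples.**

(1) *Terminal complete intersections.* These are smooth in codimension two. By the purity theorem for complete intersections [SGA2, X.3.4], their index one covers are étale. So every $\mathbb Q$-Cartier Weil divisor is Cartier, and the Hensley property holds with $r=1$.

(2) *Toric singularities.* Let $y$ be the fixed point of the Gorenstein toric $d$-fold given by the cone over a lattice polytope $P$ placed at height 1. The mld at $y$ is the least $k$ such that $kP$ has an interior lattice point. The minimal divisors correspond to these points.

If there are at most $N$ of them, Hensley's theorem [He] bounds the volume of $kP$, and hence that of $P$. A $\mathbb Q$-Cartier invariant Weil divisor is given by a rational linear form that is integral on the vertices of $P$. Its denominator divides the index of the lattice spanned by any $d$ linearly independent vertices. That index is at most the normalized volume of $P$. So these singularities have the Hensley property.

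The next proposition compares our hypothesis with Shokurov's. The use of limits of finite subgroups of a torus goes back to Lawrence [Law] and Borisov [Bo].

**Proposition 6.2.** *Assume that the mld's at closed points of klt $(d+1)$-folds, without boundary, satisfy the ACC. Then the points of Gorenstein canonical $d$-folds have the Hensley property.*

*Proof.* Suppose that the property fails for some $N$. Then there are germs $(Y_j,\eta_j)$ with minimal divisors $G_{j,1},\dots,G_{j,N}$ (repetitions allowed), and $\mathbb Q$-Cartier Weil divisors $D_j$, such that the orders of
$$\theta_j=(\operatorname{ord}_{G_{j,l}}D_j)_l\in(\mathbb R/\mathbb Z)^N$$
tend to infinity. We may assume that $k=\operatorname{mld}_{\eta_j}(Y_j)$ and $\dim\overline{\{\eta_j\}}$ are independent of $j$.

Every other valuation with centre $\eta_j$ has log discrepancy at least $k+1$. So Lemma 5.1 gives, for every $m\in\mathbb Z$,
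$$\operatorname{mld}_{\eta_j}T(mD_j)=k+\min_l\langle m\theta_{j,l}\rangle.\tag{6.2.1}$$

Let $\Gamma_j$ be the cyclic group generated by $\theta_j$. After passing to a subsequence, $\Gamma_j$ converges in the Hausdorff metric to a closed subgroup $\Gamma$. The quotient $(\mathbb R/\mathbb Z)^N/\Gamma$ has no small subgroups, so $\Gamma_j\subset\Gamma$ for $j\gg0$. In particular $\dim\Gamma>0$.

Choose $u$ in the Lie algebra of $\Gamma$ with two properties. Some $u_l$ is positive, and $u_l=0$ only if the $l$-th coordinate vanishes on the identity component $\Gamma^\circ$. Let $c$ be the least positive coordinate of $u$.

For small $t>0$, choose $\gamma_j\in\Gamma_j$ converging to $tu$. Then $\gamma_j\in\Gamma^\circ$ for $j\gg0$, and hence
$$\min_l\langle\gamma_{j,l}\rangle\longrightarrow tc.$$
So the closure of the set of numbers (6.2.1) contains an interval. By Theorem 2.2, the same is true of the mld's at closed points of klt $(d+1)$-folds. This contradicts the ACC. ∎
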